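\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{enumerate,booktabs,amsmath,amsthm,amssymb}
\newcommand{\s}{\mathsf}
\newcommand{\g}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\title{Optimal holomorphic pinching of nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, Secondary 53C15, 53C29, 53C30}
\keywords{Nearly K\"ahler, holomorphic sectional curvature, pinching, sphere theorem, $3$-symmetric space}

\begin{document}
\begin{abstract}
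We determine the optimal constant in the holomorphic pinching theorem for nearly K\"ahler manifolds. A complete irreducible nearly K\"ahler manifold which is not K\"ahler, and whose holomorphic sectional curvature is pointwise $1/10$-pinched, is homothetic to the round $\mathsf{S}^6$, to the twistor space $\mathbb{C}\mathsf{P}^{2n+1}$, or to $\mathsf{SO}(7)/\mathsf{U}(3)$. Apart from the sphere, these spaces have pinching exactly $1/10$. In dimension six we also obtain sharp one-sided bounds and classify the manifolds that attain them.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ with Levi-Civita connection $\nabla$ is called \textit{nearly K\"ahler} if $(\nabla_XJ)X=0$ for every tangent vector $X$. Equivalently, $J\gamma'$ is parallel along every geodesic $\gamma$. The second variation of length in this distinguished direction is governed by the \textit{holomorphic sectional curvature}
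\[
H(X)=g(R(X,JX)JX,X),\qquad |X|=1.
\]
Given $\delta\in(0,1]$, we say that $M$ is \textit{$\delta$-pinched} if $H>0$ and $H(X)\geq\delta H(Y)$ whenever $X$ and $Y$ are unit vectors at the same point. Throughout this article, pinching refers to this pointwise condition on $H$. Nothing is assumed about the curvature of the other planes.

Gray initiated the study of holomorphic pinching in this setting in~\cite{Gray70}. He also proved that a nearly K\"ahler manifold with constant $H$ is either K\"ahler or locally a round $6$-sphere~\cite{Gray74}. Sekigawa and Sato~\cite{SS} later obtained characterizations of the round $6$-sphere in which the constancy of the curvature is replaced by pinching assumptions. These results lead to the problem of finding the optimal constant: how weakly can a non-K\"ahler example be pinched before something other than $\s{S}^6$ appears, and which spaces appear first? As far as we know, this has remained open even in dimension six. There the homogeneous examples are
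\[
\s{S}^6,\qquad \C\s{P}^3,\qquad \s{F}(\C^3)=\s{SU}(3)/\s{T}^2,\qquad \s{S}^3\times\s{S}^3,
\]
by work of Butruille~\cite{But}, but inhomogeneous compact examples exist~\cite{FH} and no classification is available.

We solve this problem in all dimensions. A nearly K\"ahler manifold is called \textit{irreducible} if its universal cover is not a product of two almost Hermitian manifolds of positive dimension. All the homogeneous spaces below carry their $3$-symmetric nearly K\"ahler metrics. In particular, the metric on $\C\s{P}^{2n+1}$ is not the Fubini--Study metric.

\begin{thmx}\label{th:A}
Let $M$ be a complete irreducible nearly K\"ahler manifold which is not K\"ahler. Then $M$ is $1/10$-pinched if and only if it is homothetic to one of the spaces in Table~\ref{table:main}.
\end{thmx}

\begin{table}[h!]
\centering
\caption{The $1/10$-pinched spaces.}\label{table:main}
\begin{tabular}{cccc}
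\toprule
Space & Presentation & Dimension & $\min H/\max H$\\
\midrule
$\s{S}^6$ & $\s{G}_2/\s{SU}(3)$ & $6$ & $1$\\
$\C\s{P}^{2n+1}$, $n\geq1$ & $\s{Sp}(n+1)/(\s{U}(1)\times\s{Sp}(n))$ & $4n+2$ & $1/10$\\
Twistor space of $\s{S}^6$ & $\s{SO}(7)/\s{U}(3)$ & $12$ & $1/10$\\
\bottomrule
\end{tabular}
\end{table}

The threshold is thus independent of the dimension. The last entry of the table is sporadic, since the spaces $\s{SO}(2n+1)/\s{U}(n)$ with $n\geq4$ have pinching at most $1/11$. Theorem~\ref{th:A} gives the following sphere theorem.

\begin{corx}\label{cor:B}
Let $M$ be a complete $\delta$-pinched nearly K\"ahler manifold which is not K\"ahler. Then $M$ is a round $6$-sphere in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $M$ is irreducible and $\delta>1/10$.
\item $\delta>1/2$.
\end{enumerate}
Both constants are optimal.
\end{corx}

A nearly K\"ahler $6$-manifold which is not K\"ahler is called \textit{strict}. It is then Einstein with positive scalar curvature, which we may normalize to be $30$. With this normalization the average of $H$ at every point is $1$, and a bound from one side is already enough for rigidity.

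\begin{thmx}\label{th:C}
Let $M$ be a complete strict nearly K\"ahler $6$-manifold with scalar curvature $30$. Then the following statements hold:
\begin{enumerate}[\rm (i)]
\item $H\geq2/5$ if and only if $M$ is isometric to $\s{S}^6$ or $\C\s{P}^3$.
\item $H\leq2$ if and only if the universal cover of $M$ is isometric to $\s{S}^6$ or $\s{S}^3\times\s{S}^3$.
\end{enumerate}
The bounds are attained on $\C\s{P}^3$ and $\s{S}^3\times\s{S}^3$, respectively.
\end{thmx}

These results do not decide whether $\s{S}^6$ and $\C\s{P}^3$ are the only complete strict nearly K\"ahler $6$-manifolds with $H>0$.

The six-dimensional case is the core of the proof. We evaluate the Laplacian of the curvature at a maximum of $H$. This method goes back to Berger~\cite{Berger} for K\"ahler--Einstein metrics; see also \cite{Gray77,SY}, and \cite{SS} for the use of the unit sphere bundle in the nearly K\"ahler setting. In our situation the maximum principle forces a gap between two eigenvalues of the curvature unless $\max H\geq4$. An average over a suitable torus then converts this gap into a small value of $H$. In the borderline cases we use Bony's maximum principle to reduce the holonomy, as Brendle and Schoen~\cite{BS} did for weakly quarter-pinched manifolds. The other dimensions are treated by means of Nagy's structure theorem~\cite{Nagy}.

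\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the known results that we need and describes the curvature of the canonical connection. In Section~\ref{sec:examples} we study $H$ on $3$-symmetric spaces and on twistor spaces. Section~\ref{sec:six} contains the estimates in dimension six (Lemmas~\ref{lem:torus} and~\ref{lem:laplace}) and a criterion for homogeneity (Proposition~\ref{prop:rigid}). The main theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, and we use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Tensors are extended complex multilinearly. We identify a unit vector $X$ with the unit vector $Z=(X-iJX)/\sqrt2$ of $T^{1,0}M$, and write $H(Z)=H(X)$.

\subsection{The structure of nearly K\"ahler manifolds}

The next statement combines the decomposition theorems of Nagy~\cite{NagyA,Nagy}, the theorem of Butruille that homogeneous strictly nearly K\"ahler manifolds are $3$-symmetric~\cite{But}, and the description of $3$-symmetric spaces by Wolf and Gray~\cite{WG,Gray72}.

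\begin{theorem}\label{th:structure}
A complete simply connected nearly K\"ahler manifold is a product of a K\"ahler manifold and of compact non-K\"ahler nearly K\"ahler manifolds of the following types:
\begin{enumerate}[\rm (a)]
\item a strict nearly K\"ahler $6$-manifold;
\item the twistor space, with its canonical nearly K\"ahler structure, of a quaternionic K\"ahler manifold of positive scalar curvature and dimension $4n\geq8$;
\item a $3$-symmetric space $\s{G}/\s{K}$, with its canonical almost complex structure and the metric induced by a negative multiple of the Killing form. Here $\s{G}$ is compact, $\s{K}$ is the identity component of the fixed group of an automorphism $\theta$ of order three, and either $\s{G}$ is simple or $\theta$ permutes three simple factors cyclically.
\end{enumerate}
The homogeneous manifolds of type {\rm (a)} are $\s{S}^6$, $\C\s{P}^3$, $\s{F}(\C^3)$ and $\s{S}^3\times\s{S}^3$.
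\end{theorem}

In particular, a manifold as in Theorem~\ref{th:A} has compact universal cover. If moreover $H>0$, then it is simply connected~\cite{Gray70}. Otherwise there would be a closed geodesic $\gamma$ of least length in a nontrivial free homotopy class, and the parallel field $J\gamma'$ would have second variation $-\int H(\gamma')<0$.

\subsection{The canonical connection in dimension six}\label{subsec:can}

Let $M$ be a strict nearly K\"ahler $6$-manifold with scalar curvature $30$. Its \textit{canonical connection} $\bn_X=\nabla_X-\frac12J(\nabla_XJ)$ preserves $g$ and $J$. We recall some standard facts, see~\cite{Gray76,BM}. The torsion $T$ is $\bn$-parallel, $g(T(\cdot,\cdot),\cdot)$ is a $3$-form of type $(3,0)+(0,3)$, and
\begin{equation}\label{eq:type}
|T(X,Y)|^2=|X|^2|Y|^2-g(X,Y)^2-g(JX,Y)^2.
\end{equation}
The holonomy of $\bn$ lies in $\s{SU}(3)$, and its curvature $\bar R$ is symmetric under the exchange of pairs. The difference $R-\bar R$ is a universal quadratic expression in $T$, which does not contribute to the curvature of holomorphic planes.

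\begin{theorem}[Belgun--Moroianu~\cite{BM}]\label{th:BM}
If $M$ is complete and simply connected, and the holonomy group of $\bn$ preserves a complex line, then $M$ is isometric to $\C\s{P}^3$ or $\s{F}(\C^3)$.
\end{theorem}

For a unitary frame $Z_0,Z_1,Z_2$ of $T^{1,0}M$, set $\bar R_{ijkl}=g(\bar R(Z_i,\bar Z_j)Z_k,\bar Z_l)$. These components determine $\bar R$, since $\bar R(Z_i,Z_k)=0$. They satisfy
\[
\bar R_{ijkl}=\bar R_{klij}=\overline{\bar R_{jilk}},\qquad \sum_k\bar R_{ijkk}=0,\qquad \bar R_{0000}=H(Z_0).
\]
Define a tensor $W$ of the same type by
\begin{equation}\label{eq:W}
\bar R_{ijkl}=\tfrac32\delta_{il}\delta_{kj}-\tfrac12\delta_{ij}\delta_{kl}+W_{ijkl}.
\end{equation}
The following lemma is well known. We include the proof in order to fix the constants.

\begin{lemma}\label{lem:W}
The tensor $W_{ijkl}$ is symmetric in $(i,k)$ and in $(j,l)$, and $\sum_kW_{ijkk}=0$. The function $h(Z)=W(Z,\bar Z,Z,\bar Z)$ on unit vectors equals $H-1$ and has average zero at each point. If $h\equiv0$, then $M$ has constant sectional curvature $1$.
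\end{lemma}

\begin{proof}
We have $T(Z_i,\bar Z_j)=0$ and $\bn T=0$. The first Bianchi identity and~\eqref{eq:type} therefore give
\[
\bar R_{ijkl}-\bar R_{kjil}=g\bigl(T(Z_k,Z_i),T(\bar Z_j,\bar Z_l)\bigr)=2(\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}).
\]
The tensor $\bar R-W$ in~\eqref{eq:W} satisfies the same identity, is pair symmetric, and has zero trace in $(k,l)$. This proves the assertions on $W$, and those on the values and average of $h$ follow. If $h\equiv0$, then $W=0$ by polarization. In that case $(g,J,T,\bar R)$ is at every point isomorphic to the corresponding data of the unit sphere $\s{S}^6$, and hence so is $R$.
\end{proof}

\subsection{A strong maximum principle}

We use the following form of a theorem of Bony.

\begin{theorem}[Brendle--Schoen~\cite{BS}]\label{th:bony}
Let $X_1,\dots,X_r$ be smooth vector fields on an open subset of $\R^N$, and let $u\geq0$ be a smooth function such that, for some constant $K$,
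\[
\sum_jD^2u(X_j,X_j)\leq-K\inf_{|\xi|\leq1}D^2u(\xi,\xi)+K|Du|+Ku.
\]
Let $\gamma$ be a smooth path with $\gamma'=\sum_jf_jX_j(\gamma)$ for smooth functions $f_j$. If $u$ vanishes at the initial point of $\gamma$, then it vanishes along $\gamma$.
\end{theorem}

\section{The examples}\label{sec:examples}

In this section we find the $1/10$-pinched manifolds of types (b) and (c).

\subsection{$3$-symmetric spaces}

Let $M=\s{G}/\s{K}$ be of type (c), and let $\g{g}^\C=\g{g}^0\oplus\g{g}^1\oplus\g{g}^2$ be the $\mathbb{Z}_3$-grading defined by $\theta$. The space $T^{1,0}M$ at the base point is $\g{g}^1$, and $[\g{g}^1,\g{g}^1]\neq0$ because $M$ is not K\"ahler. Since $[\g{g}^1,\g{g}^2]\subseteq\g{g}^0$, we have $[X,JX]\in\g{k}$ for every tangent vector $X$. The curvature formula for normal homogeneous spaces then gives
\begin{equation}\label{eq:moment}
H(Z)=|\mu(Z)|^2,\qquad \mu(Z)=[\bar Z,Z]\in i\g{k},
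\end{equation}
for unit vectors $Z\in\g{g}^1$. The map $\mu$ is the moment map of the isotropy representation, and we estimate its norm by means of weights, as is customary in that context~\cite{Ness}.

Suppose that $\s{K}$ contains a maximal torus of $\s{G}$, with Lie algebra $\g{t}$. We regard the roots as elements of $i\g{t}$, and scale the metric so that long roots have squared length $4$. The grading is given by a homomorphism $\deg$ from the root lattice to $\mathbb{Z}_3$. Let $\Delta_1$ be the set of roots of degree one, and let $E_\alpha$ be unit root vectors. For $Z=\sum_{\alpha\in\Delta_1}z_\alpha E_\alpha$, we have
\begin{equation}\label{eq:weights}
\operatorname{proj}_{i\g{t}}\mu(Z)=\sum_{\alpha\in\Delta_1}|z_\alpha|^2\alpha .
\end{equation}
This sum equals $\mu(Z)$ if no two roots with $z_\alpha\neq0$ differ by a root. As $\mu$ is $\s{K}$-equivariant and every element of $i\g{k}$ is conjugate into $i\g{t}$, it follows from~\eqref{eq:weights} that $H\leq4$. Equality holds at $E_\alpha$ for any long root $\alpha\in\Delta_1$.

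\subsubsection{The space $\C\s{P}^{2n+1}$}
Write the roots of $\g{sp}(n+1)$ as $\pm\ep_i\pm\ep_j$ and $\pm2\ep_i$, with $|\ep_i|^2=1$. Then $\Delta_1$ consists of $-2\ep_1$ and the roots $\ep_1\pm\ep_j$ with $j\geq2$. The first one corresponds to the vertical space of the twistor fibration over $\mathbb{H}\s{P}^n$. The group $\s{Sp}(n)$ fixes the vertical space and is transitive on the horizontal unit sphere. We may thus assume that $Z$ is a combination of $E_{-2\ep_1}$ and $E_{\ep_1+\ep_2}$. If $x$ denotes the squared length of its vertical part, then
\begin{equation}\label{eq:CP}
H(Z)=\bigl|-2x\ep_1+(1-x)(\ep_1+\ep_2)\bigr|^2=10x^2-8x+2 .
\end{equation}
The maximum is $4$, attained at $x=1$, and the minimum is $2/5$, attained at $x=2/5$.

\subsubsection{The space $\s{SO}(2n+1)/\s{U}(n)$, $n\geq3$}\label{subsub:SO}
Here the roots are $\pm\ep_i\pm\ep_j$ and $\pm\ep_i$, with $|\ep_i|^2=2$. We have $\g{g}^1\cong\C^n\oplus\Lambda^2(\C^n)^*$, with weights $\ep_i$ and $-\ep_i-\ep_j$. In particular $\max H=4$.

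If $n\geq4$, give the roots $\ep_1$, $-\ep_1-\ep_2$, $-\ep_3-\ep_4$ the coefficients $|z_\alpha|^2=\frac6{11},\frac4{11},\frac1{11}$. No two of these roots differ by a root, so
\[
H(Z)=\tfrac1{121}\,|2\ep_1-4\ep_2-\ep_3-\ep_4|^2=\tfrac4{11}.
\]
Hence these spaces are not $1/10$-pinched.

Let $n=3$ and $Z=(v,\omega)\in\C^3\oplus\Lambda^2(\C^3)^*$. The form $\omega$ has nontrivial kernel, so it vanishes on some plane containing $v$. Acting by $\s{U}(3)$, we may assume that $v\in\C e_1$ and $\omega(e_1,e_3)=0$. Then $Z$ involves only the roots $\ep_1$, $-\ep_1-\ep_2$ and $-\ep_2-\ep_3$. Their inner products with $\xi=\ep_1-2\ep_2$ are $2$, $2$ and $4$. By~\eqref{eq:weights} we get $\langle\mu(Z),\xi\rangle\geq2$, and therefore $H(Z)\geq4/|\xi|^2=2/5$. Equality holds for $Z=\sqrt{3/5}\,E_{\ep_1}+\sqrt{2/5}\,E_{-\ep_1-\ep_2}$. Thus the pinching of $\s{SO}(7)/\s{U}(3)$ is exactly $1/10$.

\begin{proposition}\label{prop:3sym}
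A manifold of type {\rm (c)} is $1/10$-pinched if and only if it appears in Table~\ref{table:main}.
\end{proposition}

\begin{proof}
By the computations above, it is enough to show that $H>0$ forces $M$ to be $\s{S}^6$, $\C\s{P}^{2n+1}$ or $\s{SO}(2n+1)/\s{U}(n)$. So assume $H>0$.

The centralizer in $\g{g}$ of a maximal abelian subalgebra of $\g{k}$ is a $\theta$-invariant maximal abelian subalgebra $\g{t}$ of $\g{g}$, see~\cite[Chapter~X, \S5]{Helgason}. If $\g{t}\not\subseteq\g{k}$, then $\g{t}^\C\cap\g{g}^1\neq0$, and $\mu$ vanishes on this subspace. Hence $\s{K}$ has maximal rank. In particular, $\s{G}$ is simple.

Suppose that $\alpha,\beta\in\Delta_1$ have the same length and form an angle of $2\pi/3$, and that they are not short roots of $\s{G}_2$. We call this a \textit{flat pair}. Then $\gamma=-\alpha-\beta$ also lies in $\Delta_1$. The differences of these three roots have length $\sqrt3|\alpha|$, so they are not roots, and $\mu(E_\alpha+E_\beta+E_\gamma)=\alpha+\beta+\gamma=0$. Consequently there are no flat pairs.

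Since $[\g{g}^1,\g{g}^1]\neq0$, some sum of two elements of $\Delta_1$ is a root. If all roots had the same length, this would give a flat pair. The remaining types are $B_n$, $C_n$, $F_4$ and $G_2$.

In the first three types we use the standard coordinates $\ep_1,\dots,\ep_n$. Each $\deg\ep_i$ is well defined because $2$ is invertible in $\mathbb{Z}_3$. After applying a signed permutation, which belongs to the Weyl group, there is $k\geq1$ such that $\deg\ep_i=1$ for $i\leq k$ and $\deg\ep_i=0$ for $i>k$. If $2\leq k<n$, then $\ep_1+\ep_n$ and $\ep_2-\ep_n$ form a flat pair. So $k\in\{1,n\}$.
\begin{itemize}
\item In type $B_n$, $n\geq3$, the value $k=1$ gives $[\g{g}^1,\g{g}^1]=0$, and $k=n$ gives $\s{SO}(2n+1)/\s{U}(n)$.
\item In type $C_n$, $n\geq2$, the value $k=n$ gives $[\g{g}^1,\g{g}^1]=0$, and $k=1$ gives $\C\s{P}^{2n-1}$.
\item In type $F_4$ we have $k\equiv1\pmod 3$. The root $-\frac12(\ep_1+\ep_2+\ep_3+\ep_4)$ then has degree one and forms a flat pair with $\ep_1$, so this type does not occur.
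\end{itemize}

In type $G_2$, let $\ep_1,\ep_2,\ep_3$ be short roots with sum zero. If their degrees are equal, then the roots of $\g{k}$ are the long ones and $M=\s{S}^6$. Otherwise we may take the degrees to be $1,-1,0$, and then $\ep_1-\ep_3$ and $\ep_2-\ep_1$ form a flat pair.
\end{proof}

\subsubsection{The six-dimensional examples}
On $\s{F}(\C^3)$, the set $\Delta_1$ consists of three roots with sum zero. If $x_0,x_1,x_2$ are the squared moduli of the coefficients of $Z$, then
\[
H=4\sum_ix_i^2-4\sum_{i<j}x_ix_j.
\]
On $\s{S}^3\times\s{S}^3=\s{SU}(2)^3/\Delta\s{SU}(2)$ we have $\g{g}^1\cong\g{so}(3,\C)\cong\C^3$, and $\mu(z)$ is a multiple of the cross product $\bar z\times z$. After scaling the metric,
\[
H=2\bigl(1-|z_0^2+z_1^2+z_2^2|^2\bigr).
\]
On the unit sphere of $\C^3$, the averages of $x_i$, $x_i^2$ and $x_ix_j$ ($i\neq j$) are $\frac13$, $\frac16$ and $\frac1{12}$. Hence these two functions, as well as~\eqref{eq:CP} with $n=1$, have average $1$. By Lemma~\ref{lem:W}, the three metrics have scalar curvature $30$. We obtain Table~\ref{table:six}.

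\begin{table}[h!]
\centering
\caption{The homogeneous $6$-manifolds, with scalar curvature $30$.}\label{table:six}
\begin{tabular}{ccccc}
\toprule
Space & $\s{S}^6$ & $\C\s{P}^3$ & $\s{F}(\C^3)$ & $\s{S}^3\times\s{S}^3$\\
\midrule
Range of $H$ & $\{1\}$ & $[2/5,4]$ & $[0,4]$ & $[0,2]$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Twistor spaces}

\begin{proposition}\label{prop:twistor}
A $1/10$-pinched manifold of type {\rm (b)} is homothetic to $\C\s{P}^{2n+1}$.
\end{proposition}

\begin{proof}
Let $\pi\colon M\to N^{4n}$ be the twistor fibration. Scale $M$ so that $N$ has the same scalar curvature as the base $\mathbb{H}\s{P}^n$ of the metric in~\eqref{eq:CP}. The curvature of $N$ splits as $R_0+R_1$, where $R_0$ is the curvature tensor of $\mathbb{H}\s{P}^n$, and $R_1$ is a Ricci-flat K\"ahler curvature tensor with respect to each complex structure $I$ in the twistor fiber~\cite{Salamon}. The curvature of the rank three bundle defining the quaternionic structure is parallel and depends only on $R_0$.

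The map $\pi$ is a Riemannian submersion with totally geodesic round fibers, whose radius is determined by the scalar curvature of $N$. Its O'Neill tensor $A$ is given by the curvature of the rank three bundle. Therefore, at a point $I\in M$, the terms of O'Neill's formulas~\cite[Theorem~9.28]{Besse} that involve $A$, $\nabla A$ or the fiber are the same as for $\C\s{P}^{2n+1}$. The only other term is the pull-back of the curvature of $N$. For a vertical unit vector $U$ and a horizontal unit vector $X$, we deduce
\[
H\bigl(\sqrt x\,U+\sqrt{1-x}\,X\bigr)=10x^2-8x+2+(1-x)^2\,g(R_1(X,IX)IX,X).
\]
At $x=1$ this equals $4$, so the pinching assumption gives $H\geq2/5$. Taking $x=2/5$, we see that the holomorphic sectional curvature of $R_1$ is nonnegative. Its average is zero because $R_1$ is Ricci-flat. So it vanishes identically, and $R_1=0$. As $N$ is complete and simply connected, $N=\mathbb{H}\s{P}^n$.
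\end{proof}

\section{Holomorphic sectional curvature in dimension six}\label{sec:six}

In this section $M$ is a compact strict nearly K\"ahler $6$-manifold with scalar curvature $30$. Let $P$ be the unit sphere bundle of $T^{1,0}M$, and recall the function $h=H-1$ on $P$. For $Z\in P_p$ we consider the following nonnegative quantities, all of which are bounded on $P$:
\begin{itemize}
\item $a(Z)=-\min_{P_p}h$, which depends only on $p$;
\item $d(Z)$, the absolute value of the difference between the two eigenvalues of the Hermitian form $(V,V')\mapsto W(V,\bar V',Z,\bar Z)$ on $Z^\perp\subseteq T_p^{1,0}M$;
\item $m(Z)$, the maximum of $0$ and of the second derivatives of $h$ at $Z$ along the unit speed great circles of $P_p$.
\end{itemize}

\subsection{Averages over tori}

Our first lemma is purely algebraic.

\begin{lemma}\label{lem:torus}
At every $Z\in P_p$ the following statements hold:
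\begin{enumerate}[\rm (i)]
\item $10a\geq2h+\sqrt3\,d$.
\item $d\leq2h+m/4$.
\item If $Z$ maximizes $h$ on $P_p$, then $d\leq2h$ and $d\leq2a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hermitian form defining $d$ has trace $-h$. So we can extend $Z_0=Z$ to a unitary frame such that
\[
b_1:=W_{0011}=-\tfrac12(h+d),\qquad b_2:=W_{0022}=-\tfrac12(h-d).
\]
Put $t=W_{1122}$. As $W$ is trace-free, $W_{1111}=-b_1-t$ and $W_{2222}=-b_2-t$.

Given $x_0,x_1,x_2\geq0$ with sum $1$, let $F(x)$ be the average of the function $h$ over the torus $\{\sum_j\sqrt{x_j}\,e^{i\phi_j}Z_j\}$. Clearly $F\geq-a$. Only the terms $W_{ijkl}$ with $\{i,k\}=\{j,l\}$ contribute to the average, so
\begin{align*}
F(x)&=\sum_iW_{iiii}\,x_i^2+4\sum_{i<j}W_{iijj}\,x_ix_j\\
&=hx_0^2+4x_0(b_1x_1+b_2x_2)-b_1x_1^2-b_2x_2^2+t\,(4x_1x_2-x_1^2-x_2^2).
\end{align*}

For (i), take
\[
x_0=\frac25,\qquad x_1=\frac{3+\sqrt3}{10},\qquad x_2=\frac{3-\sqrt3}{10}.
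\]
Then $x_1^2+x_2^2=4x_1x_2=\frac6{25}$, so the coefficient of $t$ is zero. Using also $x_1^2-x_2^2=\frac{3\sqrt3}{25}$, we find
\[
F(x)=\Bigl(\frac4{25}-\frac{12}{25}+\frac3{25}\Bigr)h+\Bigl(-\frac4{25}+\frac3{50}\Bigr)\sqrt3\,d=-\frac h5-\frac{\sqrt3}{10}\,d .
\]

For (ii), average the function $h$ over the great circles $s\mapsto\cos s\,Z_0+e^{i\phi}\sin s\,Z_2$. The result is
\[
F(\cos^2s,0,\sin^2s)=h+(2d-4h)s^2+O(s^4).
\]
Its second derivative at $s=0$ is at most $m$, that is, $4d-8h\leq m$.

In the situation of (iii) we have $m=0$, so (ii) gives $d\leq2h$. Moreover $W_{1111}\leq h$, and hence
\[
-a\leq F\bigl(\tfrac12,\tfrac12,0\bigr)=\tfrac14(h+W_{1111})+b_1\leq-\tfrac12d.\qedhere
\]
\end{proof}

\subsection{The horizontal Laplacian}

Let $e_1,\dots,e_6$ be a local orthonormal frame of $M$, and denote by a tilde the $\bn$-horizontal lift to $P$. The operator
\[
L=\sum_{r=1}^6\Bigl(\widetilde{e_r}\,\widetilde{e_r}-\widetilde{\bn_{e_r}e_r}\Bigr)
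\]
does not depend on the frame, and $Lh(Z)=(\tr\bn^2\bar R)(Z,\bar Z,Z,\bar Z)$. We write $|Dh|$ for the norm of the differential of $h$ with respect to a fixed metric on $P$.

\begin{lemma}\label{lem:laplace}
There is a constant $C$ such that $\frac12Lh\geq2h(3-h)-d^2-C|Dh|^2$ on $P$.
\end{lemma}

\begin{proof}
We sum over the repeated indices $p,q\in\{0,1,2\}$. For two vectors of type $(1,0)$ and one of type $(0,1)$, the torsion terms in the second Bianchi identity vanish. Indeed, $T(Z_i,\bar Z_j)=0$, while $T(Z_p,Z_i)$ has type $(0,1)$, so that $\bar R(T(Z_p,Z_i),\bar Z_j)=0$. Together with the conjugate identity, this gives
\[
\bn_p\bar R_{ijkl}=\bn_i\bar R_{pjkl},\qquad \bn_{\bar p}\bar R_{pjkl}=\bn_{\bar\jmath}\,\bar R_{ppkl}=0 .
\]
The Ricci identity for the pair $(\bar Z_p,Z_i)$ has no torsion term either. Therefore
\begin{equation}\label{eq:comm}
\bn_{\bar p}\bn_p\bar R_{ijkl}=\bar R_{ippq}\bar R_{qjkl}-\bar R_{ipqj}\bar R_{pqkl}+\bar R_{ipkq}\bar R_{pjql}-\bar R_{ipql}\bar R_{pjkq}.
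\end{equation}

Take $Z_0=Z$ and $i=j=k=l=0$. Let $B_{pq}=W_{pq00}$, which is a trace-free Hermitian matrix, let $S_{pq}=W_{0p0q}$, and let $E=\operatorname{diag}(1,0,0)$. By~\eqref{eq:W},
\begin{gather*}
\bar R_{0ppq}=4\delta_{0q},\qquad \bar R_{0p0q}=(S+E)_{pq},\qquad \bar R_{pq00}=\bigl(B-\tfrac12I+\tfrac32E\bigr)_{pq},\\
\bar R_{0qp0}=\bar R_{p00q}=\bigl(B+\tfrac32I-\tfrac12E\bigr)_{pq}.
\end{gather*}
The first and third terms on the right of~\eqref{eq:comm} are $4(1+h)$ and $|S|^2+2h+1$. The other two add up to
\[
-\tr\bigl[\bigl(B+\tfrac32I-\tfrac12E\bigr)(2B+I+E)\bigr]=-2|B|^2-5 .
\]
Since $Lh$ is the sum of $\bn_{\bar p}\bn_p\bar R_{0000}$ and its conjugate, we obtain
\[
\tfrac12Lh=6h+|S|^2-2|B|^2 .
\]

Finally, set $\sigma=|W_{1000}|^2+|W_{2000}|^2$. Separating the first row and column of each matrix, we have
\[
|S|^2\geq h^2+2\sigma,\qquad |B|^2=h^2+2\sigma+\tfrac12(h^2+d^2).
\]
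Thus $\frac12Lh\geq6h-2h^2-d^2-2\sigma$. The gradient of $h$ along the fiber of $P$ has squared length $16\sigma$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:max}
Assume that $M$ does not have constant curvature, and let $Z$ be a point where $h$ attains its maximum $b$ on $P$. Then $d(Z)^2\geq2b(3-b)$ and $b\geq1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:W} gives $b>0$. At $Z$ we have $Dh=0$ and $Lh\leq0$, so the first inequality follows from Lemma~\ref{lem:laplace}. By Lemma~\ref{lem:torus}(iii) it implies $4b^2\geq2b(3-b)$, which means that $b\geq1$.
\end{proof}

\subsection{A criterion for homogeneity}

The next result covers both borderline cases.

\begin{proposition}\label{prop:rigid}
Assume that $M$ is simply connected and that $b=\max_Ph>0$, and put $u=b-h$. If there is a constant $K$ such that
\begin{equation}\label{eq:border}
d^2\leq2h(3-h)+K(u+m)\qquad\text{on }P,
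\end{equation}
then $M$ is isometric to $\C\s{P}^3$, $\s{F}(\C^3)$ or $\s{S}^3\times\s{S}^3$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:laplace} and~\eqref{eq:border} yield $Lu\leq2K(u+m)+2C|Du|^2$. In a relatively compact coordinate chart of $P$, the difference between $Lu$ and $\sum_rD^2u(\widetilde{e_r},\widetilde{e_r})$ is bounded by a multiple of $|Du|$. Along a curve $c$ we have $(u\circ c)''=D^2u(c',c')+Du(c'')$, so $m$ is bounded by a multiple of $-\inf_{|\xi|\leq1}D^2u(\xi,\xi)+|Du|$. Hence Theorem~\ref{th:bony} applies to the fields $\widetilde{e_r}$. It shows that the nonempty set $\{u=0\}$ is invariant under $\bn$-parallel transport.

This set contains no fiber of $P$, since $b>0$ and $h$ has average zero on the fibers. The holonomy group of $\bn$ is therefore not transitive on the unit sphere, and it is a proper connected subgroup of $\s{SU}(3)$. If it acts reducibly on $\C^3$, then it preserves a complex line, and we conclude by Theorem~\ref{th:BM}.

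If it acts irreducibly, then its Lie algebra is semisimple by Schur's lemma. So it is $\g{so}(3)$, consisting of the real skew-symmetric matrices in a suitable unitary frame. For any tangent vector $X$, the tensor $\bn_X\bar R=\bn_XW$ takes values in the holonomy algebra. In that frame its components $(\bn_XW)_{ijkl}$ are thus skew-symmetric in $(k,l)$. They are also symmetric in $(i,k)$ by Lemma~\ref{lem:W}, and a tensor with both properties is zero. Hence $g$, $J$, $T$ and $\bar R$ are all $\bn$-parallel. By the Ambrose--Singer theorem~\cite{AS}, $M$ is a homogeneous nearly K\"ahler manifold. It is not $\s{S}^6$ because $b>0$, and Theorem~\ref{th:structure} finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The pinching theorem}

\begin{proposition}\label{prop:six}
A compact simply connected strict nearly K\"ahler $6$-manifold which is $1/10$-pinched is homothetic to $\s{S}^6$ or $\C\s{P}^3$.
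\end{proposition}

\begin{proof}
Normalize the scalar curvature to $30$, and assume that the curvature is not constant. The pinching condition says that $a<1$ and $1+h\leq10(1-a)$ on $P$. The second inequality reads $10a+h\leq9$. Combined with Lemma~\ref{lem:torus}(i), it gives $3h+\sqrt3\,d\leq9$. Consequently,
\begin{equation}\label{eq:pinch}
h\leq3\quad\text{and}\quad d^2\leq3(3-h)^2\qquad\text{on }P.
\end{equation}

Let $Z$ be a point where $h$ attains its maximum $b$. By Proposition~\ref{prop:max}, $b\geq1$ and $d(Z)^2\geq2b(3-b)$. If $b\leq2$, then $2b(3-b)\geq4$, so $d(Z)\geq2$. Lemma~\ref{lem:torus}(iii) then gives $a(Z)\geq1$, which is impossible. If $2<b<3$, then~\eqref{eq:pinch} gives $2b\leq3(3-b)$, which is also impossible. Hence $b=3$.

With $u=3-h$, the inequality~\eqref{eq:pinch} now implies
\[
d^2-2h(3-h)\leq(3u-2h)\,u .
\]
The factor $3u-2h$ is bounded, so~\eqref{eq:border} holds. By Proposition~\ref{prop:rigid}, $M$ is one of the three homogeneous examples of nonconstant curvature. According to Table~\ref{table:six}, only $\C\s{P}^3$ among them has $H>0$.
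\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Suppose that $M$ is $1/10$-pinched. As noted after Theorem~\ref{th:structure}, it is compact and simply connected. Being irreducible and not K\"ahler, it is of type (a), (b) or (c). These cases are settled by Propositions~\ref{prop:six}, \ref{prop:twistor} and~\ref{prop:3sym}, respectively.

Conversely, the pinching constants in Table~\ref{table:main} were computed in Section~\ref{sec:examples}. All the listed spaces are irreducible. This is clear for $\s{S}^6$. Each of the others has $b_2=1$ and a class of degree two whose top power is nonzero, which is impossible for a product of two closed simply connected manifolds of positive dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Statement (i) and its optimality are contained in Theorem~\ref{th:A}. If the universal cover of $M$ is a product, and $X_1$, $X_2$ are unit vectors tangent to the two factors at a point, then
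\[
H\bigl((X_1+X_2)/\sqrt2\bigr)=\tfrac14\bigl(H(X_1)+H(X_2)\bigr).
\]
Thus $\delta\leq1/2$, and (ii) follows from (i). The product of two unit $6$-spheres has $1/2\leq H\leq1$, so the constant in (ii) cannot be lowered.
\end{proof}

\subsection{The one-sided bounds}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Table~\ref{table:six} shows that the listed spaces satisfy the bounds, and that the bounds are attained as claimed.

Suppose that $H\geq2/5$, that is, $a\leq3/5$. Lemma~\ref{lem:torus}(i) gives $h\leq5a\leq3$, so $2/5\leq H\leq4$. Then $M$ is $1/10$-pinched, hence simply connected, and Proposition~\ref{prop:six} proves (i).

Now suppose that $H\leq2$. We pass to the universal cover, which is compact, and assume that it is not $\s{S}^6$. Proposition~\ref{prop:max} gives $\max_Ph=1$. Put $u=1-h$. By Lemma~\ref{lem:torus}(ii),
\[
d^2\leq\Bigl(2h+\frac m4\Bigr)^2=2h(3-h)-6hu+\Bigl(h+\frac m{16}\Bigr)m .
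\]
As $h$ and $m$ are bounded, this implies~\eqref{eq:border}. By Proposition~\ref{prop:rigid} the manifold is $\C\s{P}^3$, $\s{F}(\C^3)$ or $\s{S}^3\times\s{S}^3$. The first two have $\max H=4$, which proves (ii).
\end{proof}

\end{document}
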